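# Universal factorization in rings of integer-valued polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fadinger and Windisch proved that $\operatorname{Int}(D)$ realizes every finite multiset of factorization lengths greater than $1$ when $D$ is a Krull domain with a prime element of finite index. We prove this for every integral domain with a proper invertible ideal of finite index. Moreover, we realize the entire divisor structure of any element of any Krull monoid, not only its lengths. For Krull domains $D$ and infinite subsets $S$, we determine exactly when $\operatorname{Int}(S,D)$ has either property. Finally, if a Krull domain $D$ has a height-one prime of finite index, then all finitely generated Krull monoids occur, modulo units, as monadic submonoids of $\operatorname{Int}(D)$ if and only if $D$ is not a Henselian discrete valuation ring.

## 1. Introduction

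Let $D$ be an integral domain with quotient field $K\ne D$. For $S\subseteq D$ put
$$\operatorname{Int}(S,D)=\{f\in K[X]: f(S)\subseteq D\},\qquad \operatorname{Int}(D)=\operatorname{Int}(D,D).$$

Monoids are commutative and cancellative, and $H_{\rm red}=H/H^\times$. Monoid terminology applied to a domain refers to its nonzero elements. Factorizations into atoms are counted up to order and associates. A monoid $H$ is *Krull* if $H_{\rm red}\cong\mathbb N_0^{(\mathcal P)}\cap L$ for a set $\mathcal P$ and a subgroup $L\le\mathbb Z^{(\mathcal P)}$. The *monadic submonoid* $[\![b]\!]$ consists of all divisors of powers of $b$.

We call $H$ **full** if it has a full system of multisets of lengths. This means that for all $k\ge1$ and $2\le n_1\le\dots\le n_k$, some element has exactly $k$ factorizations, of lengths $n_1,\dots,n_k$.

### Previous results

The ring $\operatorname{Int}(D)$ is known to be full when $D$ is:

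- $\mathbb Z$ (Frisch [5]);
- a Dedekind domain with infinitely many maximal ideals, all of finite index (Frisch, Nakato and Rissner [7]);
- a valuation ring of a global field (Fadinger, Frisch and Windisch [3]);
- a Krull domain with a prime element $\pi$ such that $D/\pi D$ is finite (Fadinger and Windisch [4]).

In 2026, Kansiime, Luambano, Nakato, Nalule and Ndayikunda [10] proved that $\operatorname{Int}(M,D)$ is full when $M$ is a maximal ideal of a principal ideal domain with infinite spectrum and finite residue fields. They point out that no characterization is known of the sets $S\subseteq\mathbb Z$ for which $\operatorname{Int}(S,\mathbb Z)$ is full.

Kainrath [9] realized all finite sets of lengths greater than $1$ in Krull monoids with infinite class group $G$ and prime divisors in all classes. He also prescribed multiplicities, except when $G$ is the sum of an elementary $2$-group and a finite group, that is, when $2G$ is finite.

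For a Krull domain $D$ and $0\neq f\in\operatorname{Int}(D)$, the monoid $[\![f]\!]_{\rm red}$ is a finitely generated Krull monoid. This is due to Frisch [6, §5], extending work of Reinhart [12] on factorial domains. Reinhart [13] studied the class groups of these monoids.

### New results

For $b\in H$, let $\operatorname{Div}(b)$ be the set of divisors of $b$ in $H_{\rm red}$. Elements $b\in H$ and $b'\in H'$ have the *same divisor structure* if there is a bijection $\theta:\operatorname{Div}(b)\to\operatorname{Div}(b')$ with
$$xy=z\iff\theta(x)\theta(y)=\theta(z)\qquad(x,y,z\in\operatorname{Div}(b)).$$
Such a map preserves the identity, divisibility and atoms, and it sends $b$ to $b'$. It therefore gives a length-preserving bijection between the factorizations of each divisor $x$ of $b$ and those of $\theta(x)$.

We call $H$ **universal** if every element of every Krull monoid has the same divisor structure as some element of $H$. Universal monoids are full (Lemma 2.2). Theorem B shows that the converse fails.

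**Theorem A.** *Let $D$ be any integral domain with an invertible ideal $I\subsetneq D$ such that $D/I$ is finite. Then $\operatorname{Int}(D)$ is universal, and in particular full.*

Taking $I$ principal shows that the hypotheses "Krull" and "prime" in [4] are both unnecessary: any nonzero nonunit of finite index suffices.

The theorem also covers every Noetherian domain with a height-one prime $\mathfrak m$ of finite index. Indeed, for $0\ne a\in\mathfrak m$, the ideal $aD_{\mathfrak m}\cap D$ is $\mathfrak m$-primary and locally principal, so it has finite index and is invertible. Examples include all orders in number fields and singular local rings such as $\mathbb F_q[[t^2,t^3]]$.

For Krull domains we give a complete classification. Let $|S|\ge2$, and let $P$ be a height-one prime with normalized valuation $v_P$. Put
$$\delta_P=\min\{v_P(x-y):x,y\in S\}.$$
Let $q_P(S)\ge2$ be the number of classes of $S$ under the equivalence relation $v_P(x-y)>\delta_P$. Then $q_P(S)\le|D/P|$, with equality for $S=D$.

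**Theorem B.** *Let $D$ be a Krull domain with divisor class group $G$, and let $S\subseteq D$ be infinite.*

1. *If $q_P(S)$ is finite for some height-one prime $P$, then $\operatorname{Int}(S,D)$ is universal.*
2. *Otherwise, $\operatorname{Int}(S,D)$ is universal if and only if $G$ has infinite exponent. It is full if and only if $G$ is infinite and $2G$ is not a finite $2$-group.*

The trivial group counts as a finite $2$-group. Taking $S=D$ identifies exactly the Krull domains for which the conclusion of [4] holds.

**Corollary.** *For a Krull domain $D$ with class group $G$, the ring $\operatorname{Int}(D)$ is full if and only if either $D$ has a height-one prime of finite index, or $G$ is infinite and $2G$ is not a finite $2$-group.*

We also answer the question raised in [10]: *$\operatorname{Int}(S,\mathbb Z)$ is full if and only if $|S|\ge2$* (Remark 4.1).

By Frisch's theorem, universality is the most one can ask of divisor structures in $\operatorname{Int}(D)$ when $D$ is Krull. Our last theorem concerns all powers of a polynomial at once.

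**Theorem C.** *Let $D$ be a Krull domain with a height-one prime of finite index. The following are equivalent.*

1. *Every reduced finitely generated Krull monoid is isomorphic to $[\![f]\!]_{\rm red}$ for some nonzero $f\in\operatorname{Int}(D)$.*
2. *$D$ is not a Henselian discrete valuation ring.*

Thus, modulo units, the monadic submonoids of $\operatorname{Int}(\mathbb Z)$, and those of $\operatorname{Int}(\mathbb Z_{(p)})$, are exactly the finitely generated Krull monoids. This fails over the $p$-adic integers.

We use two standard facts throughout.

- **Approximation in Krull domains.** Given integers at finitely many height-one primes, some element of $K^\times$ has these valuations there and nonnegative valuation at all other height-one primes.
- **Eisenstein–Dumas criterion.** Suppose the Newton polygon of a polynomial of degree $d$, for a $\mathbb Z$-valued valuation, is a single segment of width $d$ and height coprime to $d$. Then the polynomial is irreducible. In particular, $Y^d+c$ is irreducible if $\gcd(v(c),d)=1$.

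## 2. A criterion for universality

For an integer matrix $A$ with $n$ columns, put $M_A=\{a\in\mathbb N_0^n:Aa=0\}$. This is a Krull monoid. The divisors of $b\in M_A$ are the vectors $a$ with $0\le a\le b$ and $Aa=0$. The first lemma is standard; compare [8, Theorem 2.7.14].

**Lemma 2.1.** *If $b$ is an element of a Krull monoid, then $[\![b]\!]_{\rm red}\cong M_A$ for some $A$.*

*Proof.* In $\mathbb N_0^{(\mathcal P)}\cap L$, the submonoid $[\![b]\!]$ consists of the elements supported on the support of $b$. So it has the form $\mathbb N_0^m\cap L'$ with $L'\le\mathbb Z^m$. The subgroup $L'$ is defined by finitely many linear equations and congruences $\sum c_ia_i\equiv0\pmod d$, where we may take $c_i\ge0$. Replace each congruence by an equation $\sum c_ia_i=dy$ in a new variable $y\in\mathbb N_0$. ∎

Hyperplanes in a grid are used to prescribe lengths in [3, 4]. We need the following version.

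**Lemma 2.2.** *Let $n_1,\dots,n_k\ge2$ and $\Omega=\prod_i\{1,\dots,n_i\}$. Write $z^{i,j}$ for the point $z\in\Omega$ with its $i$-th coordinate replaced by $j$. Let the rows of $A$ be all the linear forms on $\mathbb Z^\Omega$ of the shape*
$$a\mapsto a(z^{i,j})-a(z^{i,j'})-a(y^{i,j})+a(y^{i,j'})\qquad(y,z\in\Omega).\tag{1}$$
*Then the constant function $\mathbf 1\in M_A$ has exactly $k$ factorizations, of lengths $n_1,\dots,n_k$.*

*Proof.* The equations say that $a(z^{i,j})-a(z^{i,j'})$ is independent of $z$. Every function of a single coordinate satisfies them.

Conversely, let $a$ be a nonconstant $\{0,1\}$-valued solution. For some $i,j,j'$ this difference equals $1$ at one $z$, hence at all $z$. Therefore $a(z^{i,j'})=0$ for all $z$. The equations then show that $a$ depends only on the $i$-th coordinate.

So the atoms dividing $\mathbf 1$ are the indicators of the hyperplanes $\{z:z_i=j\}$. Hyperplanes in different directions intersect. Hence each factorization consists of all $n_i$ hyperplanes in one direction $i$. ∎

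**Lemma 2.3.** *Let $b\in M_A$ and $B=\{a\in\mathbb Z^n:0\le a\le b\}$.*

1. *There is an integer linear form $\mu$ such that, for $a\in B$, we have $\mu(a)=0$ if and only if $Aa=0$.*
2. *There are linear forms $\lambda,\lambda'$ with positive integer coefficients such that, for $a,a'\in B$,*
$$\lambda(a)=\lambda'(a')\iff a=a'\text{ and }Aa=0.$$

*Proof.* Take a positive integer $N$ larger than all $b_i$ and all $|(Aa)_j|$ with $a\in B$. Then $\mu(a)=\sum_jN^j(Aa)_j$ satisfies the first assertion, and $\nu(a)=\sum_iN^ia_i$ is injective on $B$.

Choose an integer $C$ larger than $\max_B|\mu|$ and than the absolute values of the coefficients of $\mu$. Put $\lambda=C\nu+\mu$ and $\lambda'=C\nu$. The equation $\lambda(a)=\lambda'(a')$ reads $\mu(a)=C(\nu(a')-\nu(a))$. It holds exactly when both sides vanish. ∎

Suppose $S$ is partitioned into nonempty sets $C_0,\dots,C_{q-1}$ with $2\le q<\infty$. Define functions on $S$ by
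$$\varepsilon_0=\mathbf 1_{C_0}-1,\qquad\varepsilon_s=\mathbf 1_{C_s}\quad(1\le s<q).$$
All of them vanish on $C_0$. A *monomial* in given polynomials means a product of nonnegative powers of them.

**Proposition 2.4.** *Let $D=R\cap E$ for subrings $R,E$ of $K$, and let $t$ be a nonzero nonunit of $R$. Suppose that for every $n$ and all positive integers $w_{s,i}$ $(0\le s<q,\ 1\le i\le n)$ there are nonconstant polynomials $F_{s,i}\in E[X]$, pairwise coprime in $K[X]$, with the following properties.*

- **(V)** *$F_{s,i}(x)\in t^{\,w_{s,i}\varepsilon_s(x)}R^\times$ for all $x\in S$.*
- **(U)** *If $g,h\in\operatorname{Int}(S,D)$ and $gh$ is a monomial in the $F_{s,i}$, then $g$ is a unit of $D$ times such a monomial.*

*Then $\operatorname{Int}(S,D)$ is universal.*

*Proof.* By Lemma 2.1 it suffices to realize the divisor structure of an element $b\in M_A$. Take $B,\lambda,\lambda'$ from Lemma 2.3. Let $w_{0,i}$ be the coefficients of $\lambda$, and for $s\ge1$ let $w_{s,i}$ be those of $\lambda'$.

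For $\mathbf a=(a_0,\dots,a_{q-1})\in(\mathbb N_0^n)^q$, put $F^{\mathbf a}=\prod F_{s,i}^{a_{s,i}}$. Its values on $S$ lie in $E$. By (V), they lie in $R^\times$ on $C_0$, and in $t^{\lambda'(a_s)-\lambda(a_0)}R^\times$ on $C_s$ for $s\ge1$. Hence
$$F^{\mathbf a}\in\operatorname{Int}(S,D)\iff\lambda'(a_s)\ge\lambda(a_0)\text{ for all }s\ge1.\tag{2}$$

Let $\mathbf b=(b,\dots,b)$ and $f=F^{\mathbf b}$. Since $\lambda(b)=\lambda'(b)$, we have $f\in\operatorname{Int}(S,D)$. By (U), the divisors of $f$ are, up to units, the $F^{\mathbf a}$ with $\mathbf a\in B^q$ such that both $\mathbf a$ and $\mathbf b-\mathbf a$ satisfy the inequalities in (2). This means that $\lambda'(a_s)=\lambda(a_0)$ for all $s\geq 1$. Equivalently, $a_0=\dots=a_{q-1}$ and $Aa_0=0$.

Distinct monomials are not associated. So $a\mapsto F^{(a,\dots,a)}$ identifies the divisor structures of $b$ and $f$. ∎

## 3. Proof of Theorem A

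As in [4], irreducibility will come from Newton polygons. Here we apply them in an auxiliary field, and we control constant factors by making every polynomial take the value $1$ at $0$.

**Step 1: localization.** The finite ring $D/I$ is a product of local rings. So $I$ is a product of pairwise comaximal ideals with finite local quotients, and these factors are invertible. Replacing $I$ by one of them, we may assume $\mathfrak m^N\subseteq I\subseteq\mathfrak m$ for a maximal ideal $\mathfrak m$.

Since $II^{-1}=D$, there are $t\in I$ and $u\in I^{-1}$ with $tu\notin\mathfrak m$. Put
$$R=D_{\mathfrak m},\qquad E=\bigcap_{\mathfrak n\ne\mathfrak m}D_{\mathfrak n},\qquad T=R[1/t],$$
where $\mathfrak n$ runs over the maximal ideals, and $E=K$ if $D$ is local.

Then $D=R\cap E$ and $u\in t^{-1}R^\times$. We have $IR=tR$, because $y=t\cdot(uy)/(tu)$ for $y\in I$. Thus $R/tR$ is finite. Also $u\in E$, because $uI\subseteq D$ and $I\not\subseteq\mathfrak n$ for $\mathfrak n\neq\mathfrak m$.

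The differences of the elements $t,t^2,t^3,\dots$ of $D$ are units of $T$. Lagrange interpolation at these points gives
$$\operatorname{Int}(D)\subseteq T[X].\tag{3}$$

**Step 2: an auxiliary valued field.** Let $\widehat R$ be the $t$-adic completion of $R$. As $R/tR$ is Noetherian and $tR$ is finitely generated, $\widehat R$ is Noetherian and $t$-adically complete, and $\widehat R/t^j\widehat R=R/t^jR$ [14, Tags 05GG, 05GH]. In particular, $t$ lies in the Jacobson radical of $\widehat R$. It is not nilpotent there, since $t^j\notin t^{j+1}R$.

Choose a prime $\mathfrak p$ of $\widehat R$ not containing $t$. Then $t$ is a nonzero nonunit of the Noetherian domain $\widehat R/\mathfrak p$. Every Noetherian local domain that is not a field is dominated by a discrete valuation ring [14, Tag 00PH]. We obtain a field $\kappa$ with a $\mathbb Z$-valued valuation $v$, and a ring homomorphism $\varphi:T\to\kappa$, such that
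$$v(\varphi(R))\ge0,\qquad e:=v(\varphi(t))>0.$$

**Step 3: the polynomials.** Let $r_1,\dots,r_{q-1}\in D$ represent the nonzero classes of $D/\mathfrak m$. Partition $D$ into $C_0=\mathfrak m$ and the sets $C_s=\{x:r_sx\equiv1\bmod\mathfrak m\}$.

Given the weights $w=w_{s,i}$, choose pairwise distinct prime numbers $\ell=\ell_{s,i}>\max(Nw,\,ew,\,\operatorname{char}\kappa)$. Define
$$F_{0,i}=1+u^wX^\ell,\qquad F_{s,i}=t^w+(1-t^w)(1-r_sX)^\ell\quad(s\ge1).$$
These polynomials lie in $E[X]\cap T[X]$, have leading coefficients in $T^\times$, and take the value $1$ at $0$.

For $y\in\mathfrak m$ we have $y^\ell\in t^w\mathfrak mR$. Hence $F_{0,i}(x)$ lies in $R^\times$ for $x\in C_0$. For $x\notin C_0$ it equals $u^w(u^{-w}+x^\ell)\in t^{-w}R^\times$. Likewise, for $s\ge1$, the value $F_{s,i}(x)$ lies in $t^wR^\times$ for $x\in C_s$ and in $R^\times$ otherwise. This proves (V).

Up to a scalar and an invertible affine substitution, $\varphi(F_{s,i})$ is $Y^\ell+c$ with $v(c)=ew$. It is therefore irreducible and separable over $\kappa$. The degrees are distinct, so $\varphi(\prod F_{s,i})$ has no repeated root.

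**Step 4: property (U).** Let $Z$ be the set of roots of $\prod F_{s,i}$ in $\overline K$. These roots are integral over $T$, so $\varphi$ extends to a homomorphism $T[Z]\to\overline\kappa$. Apply it to the splitting of $\prod F_{s,i}$ into linear factors. By Step 3, this product has no repeated root and $\varphi$ is injective on $Z$. In particular, the $F_{s,i}$ are pairwise coprime.

Let $gh$ be a monomial, with $g,h\in\operatorname{Int}(D)$. By (3), both factors lie in $T[X]$, so the leading coefficient $c$ of $g$ is a unit of $T$. Write $g=c\prod_{\rho\in Z}(X-\rho)^{m_\rho}$. Then
$$\varphi(g)=\varphi(c)\prod_{\rho\in Z}(X-\varphi(\rho))^{m_\rho}\in\kappa[X].$$
Since $\varphi(F_{s,i})$ is irreducible and separable, $m_\rho$ is constant on the roots of each $F_{s,i}$. So $g$ is a constant times a monomial. The constant is $g(0)$, which is a unit of $D$ because $g(0)h(0)=1$.

Proposition 2.4 now proves Theorem A. ∎

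## 4. Subsets of Krull domains

### Proof of Theorem B(1)

Put $v=v_P$, and choose $\pi\in D$ with $v(\pi)=1$. We apply Proposition 2.4 with $R=D_P$, $t=\pi$ and $E=\bigcap_{Q\ne P}D_Q$, where $Q$ runs over the height-one primes. Let $C_0,\dots,C_{q-1}$ be the classes counted by $q_P(S)$.

Choose $r_s\in C_s$ and put $Y_s=(X-r_s)/\pi^{\delta_P}$. For $x\in S$, the value $v(Y_s(x))$ is positive if $x\in C_s$ and zero otherwise. Given weights $w=w_{s,i}$, choose distinct prime numbers $\ell=\ell_{s,i}>w$ and put
$$\Phi_{0,i}=\pi^{-w}(Y_0^\ell+\pi^w),\qquad\Phi_{s,i}=Y_s^\ell+\pi^w\quad(s\ge1).$$
We will take
$$F_{s,i}=c_{s,i}\Phi_{s,i}+z_{s,i},\qquad v(c_{s,i})=0,\quad v(z_{s,i})>w_{s,i}.\tag{4}$$
Any such polynomial is a scalar multiple of $Y_s^\ell+\gamma$ with $v(\gamma)=w$. The scalar has valuation $-w$ for $s=0$, and $0$ otherwise. So the $F_{s,i}$ are irreducible over $K$, have distinct degrees, and satisfy (V).

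It remains to choose the constants. By approximation, choose $c_{s,i}$ with $v(c_{s,i})=0$ and $c_{s,i}\Phi_{s,i}\in E[X]$. Let $d=\sum\ell_{s,i}$, and pick distinct $x_0,\dots,x_d\in S$. Let $\Sigma$ be the finite set of $Q\ne P$ at which some $x_j-x_{j'}$ with $j\ne j'$, or the leading coefficient of some $c_{s,i}\Phi_{s,i}$, is a nonunit.

Choose $z_{s,i}\in D$ with $v(z_{s,i})>w_{s,i}$ such that, for $Q\in\Sigma$,
$$v_Q(z_{s,i})=\begin{cases}1&\text{if }v_Q(c_{s,i}\Phi_{s,i}(x_0))=0,\\0&\text{otherwise.}\end{cases}$$
Then $F_{s,i}\in E[X]$. For every height-one prime $Q$ there is a point $x_Q\in S$ at which all the $F_{s,i}$ have $Q$-valuation zero:

- For $Q=P$, take $r_0$.
- For $Q\in\Sigma$, take $x_0$.
- For any other $Q$, the reduction of $\prod F_{s,i}$ modulo $QD_Q$ has degree $d$. It cannot vanish at all $d+1$ distinct residues of the $x_j$.

Suppose $gh$ is a monomial, with $g,h\in\operatorname{Int}(S,D)$. By irreducibility, $g$ and $h$ are $c$ and $c^{-1}$ times monomials, for some $c\in K^\times$. Evaluating both at $x_Q$ gives $v_Q(c)=0$ for every $Q$. So $c\in D^\times$, and (U) holds. ∎

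**Remark 4.1.** If $P$ is maximal, the conclusion also holds for finite $S$ with $|S|\ge2$. For each $\Phi=\Phi_{s,i}$, choose $\sigma\in D\setminus P$ with $\sigma\Phi/\Phi(r_0)\in E[X]$, and $\sigma'\in D$ with $\sigma\sigma'\equiv1\bmod P^{w+1}$. In (4), take $c=\sigma\sigma'/\Phi(r_0)$ and $z=1-\sigma\sigma'$. Then $F_{s,i}(r_0)=1$, so $x_Q=r_0$ works for all $Q$.

Thus $\operatorname{Int}(S,\mathbb Z)$ is universal whenever $|S|\ge2$. For $S=\emptyset$ the ring is $\mathbb Q[X]$, which is not full. For $S=\{a\}$, a nonzero polynomial vanishing at $a$ is divisible by every nonzero integer, so no atom vanishes at $a$. The polynomials not vanishing at $a$ form the factorial monoid $(\mathbb Z\setminus\{0\})\times\{g\in\mathbb Q[X]:g(a)=1\}$. So this ring is not full either.

### Reduction of Theorem B(2) to class groups

For a map $p\mapsto[p]$ from a set $\mathcal P$ to an abelian group $G$, define
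$$H(\mathcal P)=\Big\{\prod p^{a_p}:\sum a_p[p]=0\Big\},$$
a submonoid of the free commutative monoid on $\mathcal P$.

**Lemma 4.2.** *If every $q_P(S)$ is infinite, then $\operatorname{Int}(S,D)_{\rm red}\cong H(\mathcal P)$ for a map from $\mathcal P$ to the class group $G$ whose fibres are all infinite.*

*Proof.* Fix $a\in S$, and let $\pi_P$ be a uniformizer at $P$. The set $(S-a)/\pi_P^{\delta_P}\subseteq D_P$ meets infinitely many residue classes. So for $0\ne g=\sum c_j(X-a)^j\in K[X]$,
$$\mathsf d_P(g):=\min_{x\in S}v_P(g(x))=\min_j\,\big(v_P(c_j)+j\delta_P\big).$$
This vanishes for almost all $P$, and Gauss's lemma gives $\mathsf d_P(gh)=\mathsf d_P(g)+\mathsf d_P(h)$. Thus $\mathsf d(g)=(\mathsf d_P(g))_P$ is a divisor of $D$, and $g\in\operatorname{Int}(S,D)$ if and only if $\mathsf d(g)\ge0$.

Let $\mathcal P$ consist of the height-one primes, with their usual classes, and the monic irreducible $F\in K[X]$, with $[F]=-[\mathsf d(F)]$. Map $g=c\prod F^{a_F}$ to $\prod P^{\mathsf d_P(g)}\prod F^{a_F}$. The image determines $g$ up to $D^\times$. An element $\prod P^{\alpha_P}\prod F^{a_F}$ of the free monoid is in the image exactly when $\alpha-\sum a_F\mathsf d(F)$ is a principal divisor. This proves the isomorphism.

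To see that the fibres are infinite, fix a divisor $\alpha$, a height-one prime $P_0$, and $\ell\ge2$. By approximation, choose $c$ with $v_P(c)+\ell\delta_P\ge\alpha_P$ for all $P$ and $v_{P_0}(c)+\ell\delta_{P_0}=\alpha_{P_0}+1$. Choose $c'$ with $v_P(c')\ge\alpha_P$ for all $P$, with equality at the finitely many $P$ where $v_P(c)+\ell\delta_P>\alpha_P$.

Then $g=c(X-a)^\ell+c'$ has $\mathsf d(g)=\alpha$. It is irreducible because $v_{P_0}(c'/c)\equiv-1\pmod\ell$. Its monic associate has class $-[\alpha]$, and $\ell$ was arbitrary. ∎

Theorem B(2) follows from this lemma and Proposition 5.1 below.

## 5. Which class groups give universal or full monoids

**Proposition 5.1.** *Suppose all fibres of $\mathcal P\to G$ are infinite, and put $H=H(\mathcal P)$.*

1. *$H$ is universal if and only if $G$ has infinite exponent.*
2. *$H$ is full if and only if $G$ is infinite and $2G$ is not a finite $2$-group.*

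Fullness for infinite $2G$ is Kainrath's case [9]; we include a short proof. Cases 2 and 3 below settle the remaining infinite groups. We call the elements of $\mathcal P$ *letters*.

*Proof of (1).* Suppose $G$ has infinite exponent, and let $b\in M_A$. Take $B$ and $\mu=\sum\mu_ia_i$ from Lemma 2.3. Choose $g\in G$ of order greater than $\max_B|\mu|$, and distinct letters $p_i$ with $[p_i]=\mu_ig$. For $a\in B$, we have $\prod p_i^{a_i}\in H$ if and only if $Aa=0$. So $\prod p_i^{b_i}$ has the same divisor structure as $b$.

Conversely, suppose $eG=0$ with $e\ge1$. Then $p^e\in H$ for each letter $p$, so an atom contains each letter at most $e$ times. A relation $uu'=w^n$ among atoms therefore forces $n\le2e$. But for every $n\ge2$, the Krull monoid $\{(x,y)\in\mathbb N_0^2:x\equiv y\bmod n\}$ has the relation $(n,0)+(0,n)=n(1,1)$ among atoms. So $H$ is not universal.

*Proof of (2).* Any sequence of $c$ elements in a group of order $c$ has a nonempty zero-sum subsequence. If $G$ is finite, atoms therefore have at most $|G|$ letters, and the lengths $2$ and $2|G|+1$ cannot occur together. By (1), we may now assume that $G$ is infinite of finite exponent. By Prüfer's theorem, $G$ is a direct sum of cyclic groups.

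**Case 1: $2G$ is infinite.** Then $G$ contains $(\mathbb Z/m)^{(\mathbb N)}$ for some $m\ge3$. Take $\Omega$ and $A$ from Lemma 2.2. Choose distinct letters $p_z$, for $z\in\Omega$, whose classes are the columns of $A$ modulo $m$.

On $\{0,1\}$-valued functions, the forms (1) take values in $[-2,2]$. So they vanish if and only if they vanish modulo $m$. Hence $\prod p_z$ has the divisor structure of $\mathbf 1\in M_A$, and $H$ is full.

**Case 2: $2G$ is finite and not a $2$-group.** Then $G$ contains $\mathbb F_2^{(\mathbb N)}\oplus\mathbb Z/\ell$ for an odd prime $\ell$. Let $2\le n_1\le\dots\le n_k=n$ and $\Omega=\mathbb F_2^k$. Let $W\subseteq\mathbb F_2^\Omega$ be the space of affine functions, with basis $1,x_1,\dots,x_k$.

Let $E_i\in\{0,1\}^{n-2}$ have its first $n_i-2$ entries equal to $0$ and the rest equal to $1$. Thus $E_k=0$. Choose a linear map $\eta:\mathbb F_2^\Omega\to\mathbb F_2^{n-2}$ with $\eta(1)=0$ and $\eta(x_i)=E_i$. For $J\subseteq\{1,\dots,k\}$, put $\chi_J(z)=(-1)^{\sum_{j\in J}z_j}$, and let $\gamma=\sum_{|J|\ge2}\chi_J$.

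Embed $(\mathbb F_2^\Omega/W)\oplus\mathbb F_2^{n-2}\oplus\mathbb Z/\ell$ in $G$. Choose distinct letters $p_z$ for $z\in\Omega$ and $y_1,\dots,y_{n-2}$, with
$$[p_z]=\big(\mathbf 1_{\{z\}}+W,\ \eta(\mathbf 1_{\{z\}}),\ \gamma(z)\big),\qquad[y_j]=(0,e_j,0),$$
where $e_j$ is the $j$-th basis vector. Put $b=\prod p_z\prod y_j^2$.

Consider a subproduct $\prod p_z^{a(z)}\prod y_j^{m_j}$ of $b$. The first component of its class vanishes exactly when $a\in W$, say $a=\epsilon+\sum_{j\in J}x_j$. As an integer-valued function, $a$ is then $(1-(-1)^\epsilon\chi_J)/2$. By orthogonality of characters, $\sum_z a(z)\gamma(z)$ is $\pm2^{k-1}$ if $|J|\ge2$, and $0$ otherwise. Since $\ell$ is odd, the subproduct lies in $H$ if and only if
$$a\in\{0,1\}\cup\{x_i,\,1+x_i:1\le i\le k\}\quad\text{and}\quad m\equiv\eta(a)\pmod2.$$
In particular, $b\in H$.

Let $u_i$ and $u_i'$ be the subproducts given by $(a,m)=(x_i,E_i)$ and $(1+x_i,E_i)$. Since $\prod p_z=u_ku_k'$, every divisor of $b$ is a product of elements among the $u_i$, $u_i'$ and $y_j^2$. None of these divides another, so they are the atoms dividing $b$.

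In a factorization of $b$, the nonempty supports of the functions $a$ partition $\Omega$. So the factorizations are exactly
$$b=u_iu_i'\prod_{j\le n_i-2}y_j^2\qquad(1\le i\le k).$$
Their lengths are $n_1,\dots,n_k$, and $H$ is full.

**Case 3: $2G$ is a finite $2$-group.** Put $c=|2G|$ and $k=2^{11c}$. Suppose some $b\in H$ has exactly $k$ factorizations, all of length $2$. Write $b=p_1\cdots p_n\,b'$, where $p_1,\dots,p_n$ are the letters occurring exactly once.

If $b'$ had at least $9c$ letters, counted with multiplicity, it would contain a product of $3c$ squares of letters. These squares have classes in $2G$, so any $c$ of them contain a nonempty subproduct lying in $H$. This would give a factorization of $b$ of length at least $3$. Hence $b'$ has fewer than $9c$ letters, and at most $2^{9c}$ subproducts. In particular, $n\ge1$.

Every divisor of $b$ in $H$ other than $1$ and $b$ is an atom. The divisors not containing $p_n$ are thus $1$ and one atom from each factorization. Let $N(g)$ count the subsets of $\{p_1,\dots,p_{n-1}\}$ with class sum $g$. Then
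$$k+1=\sum_{d\text{ a subproduct of }b'}N(-[d]).\tag{5}$$
As $k+1$ is odd, some $N(g)$ is odd.

We now use Olson's group algebra argument [11]. The classes $[p_1],\dots,[p_{n-1}]$ generate a finite $2$-group $G'=\bigoplus_{i=1}^r\mathbb Z/2^{h_i}$, with all $h_i\ge1$. In
$$\mathbb F_2[G']\cong\mathbb F_2[Y_1,\dots,Y_r]/(Y_1^{2^{h_1}},\dots,Y_r^{2^{h_r}}),$$
the product $\prod_{j<n}(1+X^{[p_j]})=\sum_gN(g)X^g$ is nonzero. Each factor lies in the augmentation ideal $(Y_1,\dots,Y_r)$. Therefore
$$n-1\le\sum_i(2^{h_i}-1)=r+2\sum_i(2^{h_i-1}-1)\le r+2|2G'|\le r+2c.$$
The subsets counted by any $N(g)$ lie in one fibre of the surjective linear map $\mathbb F_2^{n-1}\to G'/2G'\cong\mathbb F_2^r$. So $N(g)\le2^{n-1-r}\le2^{2c}$. Now (5) gives $k+1\le2^{11c}=k$, a contradiction. Thus $H$ is not full. ∎

## 6. Proof of Theorem C

Let $P$ be a height-one prime of finite index; it is a maximal ideal. Put $V=D_P$, $v=v_P$ and $E=\bigcap_{Q\ne P}D_Q$, and let $\pi$ be a uniformizer of $V$.

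Recall that $V$ is *Henselian* if simple residue roots of monic polynomials lift to roots in $V$. Equivalently, $v$ extends uniquely to $\overline K$ [2, §4.1].

### The non-Henselian case

**Lemma 6.1.** *Suppose $D$ is not a Henselian discrete valuation ring. Let $w:V\to\mathbb Z$ be constant on the cosets of some $\pi^NV$, with $w(0)=0$. Then there are polynomials $F\in E[X]$ of arbitrarily large degree, irreducible over $K$, such that $F(0)=1$ and $v(F(x))=w(x)$ for all $x\in V$.*

*Proof.* Since the residue field is finite, $K[X]$ is uniformly dense in the continuous functions from $\widehat V$ to $\widehat K$. This is the $p$-adic Stone–Weierstrass theorem [1, Chapter III]. Approximating $\pi^{w(x)}$ and dividing by the value at $0$, we obtain
$$g=1+c_1X+\dots+c_dX^d\in K[X],\qquad v(g(x))=w(x)\quad(x\in V).$$
Adding a polynomial whose coefficients have valuation greater than $\max w$ does not change these valuations. So we may take $c_d\ne0$ with $d$ arbitrarily large.

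*Suppose first that $D$ has a height-one prime $Q\ne P$.* Choose $\sigma\in D\setminus P$ with $\sigma c_j\in E$ and $v_Q(\sigma c_j)\ge2$ for all $j$. For large $M$, choose $\sigma',z\in D$ with $\sigma\sigma'\equiv1\bmod P^M$, $v(z)=M$ and $v_Q(z)=1$. Then
$$F=1+\sigma\sigma'(g-1)+zX^d$$
lies in $E[X]$ and has the required valuations. Its reciprocal polynomial is Eisenstein at $Q$, so $F$ is irreducible.

*Otherwise $D=V$ is not Henselian, and $E=K$.* Some monic polynomial over $V$ has a simple residue root that does not lift to $V$. This root lifts to a simple root $\theta\in\widehat V\setminus K$. So $L=K(\theta)$ is separable of degree $m\ge2$, and
$$L\otimes_K\widehat K=L_1\times\dots\times L_r,\qquad L_1=\widehat K,\quad r\ge2.$$
Here $L_j$ is the completion of $L$ at the $j$-th prolongation of $v$. Let $v_j$ be its normalized valuation.

By weak approximation, choose $\beta\in L^\times$ such that $v_1(\beta-1)$ and all $v_j(\beta)$ with $j\ge2$ are sufficiently large, and $v_2(\beta c_d)\equiv1\pmod d$. Put
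$$h=1+\beta(g-1),\qquad F=N_{L/K}(h)=\prod_jN_{L_j/\widehat K}(h).$$
The first factor is close to $g$, and the others take unit values on $V$. Hence $v(F(x))=w(x)$ on $V$. Also $F(0)=1$ and $\deg F=md$.

For large $v_2(\beta)$, the Newton polygon of $h$ at $v_2$ is the single segment from $(0,0)$ to $(d,v_2(\beta c_d))$. So $h$ is irreducible over $L$.

In an algebraic closure of $\widehat K$, exactly one root of the characteristic polynomial of $\beta$, counted with multiplicity, is a unit. That polynomial is a power of the minimal polynomial, so $K(\beta)=L$.

If $\xi$ is a root of $h$, then $\beta=1/(1-g(\xi))\in K(\xi)$. Thus $K(\xi)=L(\xi)$ has degree $md$ over $K$, and $F$ is irreducible. ∎

*Proof of (2)⇒(1).* A reduced finitely generated Krull monoid equals $[\![b]\!]$, where $b$ is the product of a finite generating set. By Lemma 2.1, we may write it as $M_A=[\![b]\!]$ with $A$ an $r\times n$ matrix.

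For large $N$, choose a surjection $\rho$ from $D/P^N=V/\pi^NV$ onto $\{0,\dots,r\}$ with $\rho(0)=0$. Put $A_{0,i}=0$ and $w_i(x)=A_{\rho(x),i}$. Lemma 6.1 gives irreducible polynomials $F_1,\dots,F_n$ of distinct degrees for these functions. For $a\in\mathbb N_0^n$,
$$F^a:=\prod F_i^{a_i}\in\operatorname{Int}(D)\iff Aa\ge0.$$

Let $f=F^b$. Since $f(0)=1$, every divisor of $f^m$ takes a unit value at $0$. It is therefore a unit times some $F^a$ with $0\le a\le mb$. Such an $F^a$ divides $f^m$ exactly when $Aa\ge0$ and $A(mb-a)\ge0$, that is, when $Aa=0$. Hence $[\![f]\!]_{\rm red}\cong[\![b]\!]=M_A$. ∎

### The Henselian obstruction

Let $M$ be the monoid of lattice points of the cone in $\mathbb Q^3$ over a convex lattice heptagon placed at height $1$. It is a reduced finitely generated Krull monoid. Any three of its seven facet forms are linearly independent, because they span distinct extreme rays of the pointed dual cone. The following proposition proves (1)⇒(2).

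**Proposition 6.2.** *If $V$ is a Henselian discrete valuation ring, then $[\![f]\!]_{\rm red}\not\cong M$ for every nonzero $f\in\operatorname{Int}(V)$.*

*Proof.* Let $F_1,\dots,F_n$ be the distinct monic irreducible factors of $f$ in $K[X]$. Let $d_i=\deg F_i$, and let $\alpha_i\in\overline K$ be a root of $F_i$. Since $v$ extends uniquely to $\overline K$,
$$v(F_i(x))=d_i\,v(x-\alpha_i)\qquad(x\in K).$$
By [6, §3], there is a finite nonempty set $T\subseteq V$, containing no root of $f$, with the following property: a polynomial $c\prod F_i^{a_i}$ lies in $\operatorname{Int}(V)$ if and only if its values on $T$ lie in $V$.

Identify $\pi^e\prod F_i^{a_i}$, up to units, with $(e,a)\in\mathbb Z^{1+n}$. For the points of $\Omega=T\sqcup\{\alpha_1,\dots,\alpha_n\}$, define linear forms on $\mathbb Q^{1+n}$ by
$$\lambda_{\alpha_i}(e,a)=a_i,\qquad\lambda_x(e,a)=e+\sum_ia_id_i\,v(x-\alpha_i)\quad(x\in T).$$
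Put
$$L=\{g:\lambda_\omega(g)=0\text{ whenever }\lambda_\omega(f)=0\},\qquad C=\{g\in L:\lambda_\omega(g)\ge0\text{ for all }\omega\}.$$
Then $[\![f]\!]_{\rm red}=C\cap\mathbb Z^{1+n}$. The cone $C$ spans $L$, since for $g\in L$ we have $mf+g\in C$ for large $m$.

Suppose $[\![f]\!]_{\rm red}\cong M$. The isomorphism extends linearly to the rational cones. So $\dim L=3$, and $C$ has seven facets. Each facet is cut out by some $\lambda_\omega$; *mark* one such $\omega$ for each facet. Any three marked forms are linearly independent on $L$.

We claim that there is a set $Y\subseteq\Omega$ such that:

- both $Y$ and $\Omega\setminus Y$ contain at least three marked points;
- for each $z\in\Omega\setminus Y$, the value $r(z)=v(z-y)$ is independent of $y\in Y$.

To find it, take a minimal ball $Y_0$ of the finite ultrametric space $\Omega$ containing at least three marked points. Let $r_0=\min\{v(y-y'):y,y'\in Y_0\}$. The classes of $Y_0$ under the relation $v(y-y')>r_0$ are smaller balls, so each contains at most two marked points. Some union $Y$ of these classes therefore contains three or four marked points. The ultrametric inequality gives the second property.

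Since $\dim L=3$, there is a nonzero $g=(e,a)\in L$ satisfying the two linear equations
$$\sum_{\alpha_i\in Y}a_id_i=0,\qquad e+\sum_{\alpha_i\notin Y}a_id_i\,r(\alpha_i)=0.$$
Let $g'=(0,a')$, where $a_i'=a_i$ for $\alpha_i\in Y$ and $a_i'=0$ otherwise. Put $g''=g-g'$.

The definition of $g'$ and the first equation give $\lambda_\omega(g')=0$ for all $\omega\notin Y$. The definition of $g''$ and the second equation give $\lambda_\omega(g'')=0$ for all $\omega\in Y$. Consequently each $\lambda_\omega(g')$ equals either $0$ or $\lambda_\omega(g)$. So $g'\in L$, and hence $g''\in L$.

Each of $g'$ and $g''$ is annihilated by at least three marked forms. Both are therefore zero, contradicting $g\ne0$. ∎
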